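\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathrm{L}}}
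\newcommand{\en}{^{\mathrm{en}}}
\newcommand{\sCM}{\underline{\mathrm{CM}}_0^{\Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Self-injective dimensions in dimension one]{Self-injective dimensions in tilting theory for Gorenstein singularities of dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an $\N$-graded commutative Gorenstein ring of Krull dimension one with $R_0$ a field, and $\Ga$ the dg endomorphism algebra of the standard silting object of $\sCM R$. For hypersurfaces with non-negative $a$-invariant, Iyama and Liu bounded the self-injective dimension of $\Ga$ by $2$. We remove both hypotheses and replace the bound by an exact formula in terms of the Poincar\'e series of the residue field. Whenever $a\geq 0$, we present $\Ga$ by a quiver with relations. We also give lower bounds valid for all tilting objects. They show that the standard one is optimal for many complete intersections, and they prove, in a derived invariant form, the unboundedness which Iyama and Liu expected for numerical semigroup algebras.
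\end{abstract}

\maketitle

\section{Introduction}

Tilting theory translates questions on maximal Cohen--Macaulay modules over a graded Gorenstein ring into questions on finite-dimensional algebras. How useful the translation is depends on the homological dimension of these algebras.

For a commutative ring $R$ of Krull dimension one, Buchweitz--Iyama--Yamaura \cite{BIY} constructed the \emph{standard silting object} $V$ in the stable category $\sCM R$. If the $a$-invariant $a$ is non-negative, then $V$ is tilting and its endomorphism algebra $\Ga$ is Iwanaga--Gorenstein. They showed that the self-injective dimension $\id\Ga$ is at most $2$ for standard graded hypersurfaces. Iyama--Liu \cite{IL} extended this bound, together with a presentation of $\Ga$, to all graded hypersurfaces with $a\geq0$. They also found a ring with three generators for which $\id\Ga=4$. We determine $\id\Ga$ in the following generality.

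\begin{assumption}\label{ass}
Let $k$ be a field and $R=k[x_1,\ldots,x_e]/I$ a non-regular graded Gorenstein ring of Krull dimension one, where $x_l$ has degree $w_l>0$ and $I\subseteq(x_1,\ldots,x_e)^2$. Let $a$ be its $a$-invariant and $d$ the least degree of a non-zero homogeneous element of $I$. Let $w$ be the least integer such that the variables of degree at most $w$ generate an ideal of finite colength in $R$. Define integers $c_{n,j}$ by
\[
\sum_{n,j}\dim_k\Tor^R_n(k,k)_j\,s^nt^j=(1+st^w)\sum_{n,j}c_{n,j}\,s^nt^j .
\]
\end{assumption}

For $a<0$ we take $\Ga$ to be the dg endomorphism algebra of $V$, and $\id\Ga$ is defined by (\ref{eq:id}).

\begin{thmx}[see Theorems~\ref{thm:pos} and~\ref{thm:neg}]\label{thm:A}
Under Assumption~\ref{ass}, the following hold.
\begin{itemize}
\item[a)] We have
\[
\id\Ga=\begin{cases}
1+\max\{n\mid c_{n,j}\neq0\text{ for some }j<a\}&\text{if }a>0,\\
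-\min\{n\mid c_{n,j}\neq0\text{ for some }j>-2a-w\}&\text{if }a\leq0.
\end{cases}
\]
If $R$ is reduced, this is also the global dimension of $\Ga$.
\item[b)] If $a\geq0$, then $\Ga$ is Morita equivalent to the algebra given by the quiver with relations of Definition~\ref{def:quiver}.
\end{itemize}
\end{thmx}

This extends Theorem~A of \cite{IL} to arbitrary embedding dimension and makes its bound exact. In particular, it decides for which rings the bound $2$ holds, see Corollary~\ref{cor:two}.

It is natural to ask whether another tilting object does better than $V$. For $a>0$, let $\mu$ be the least self-injective dimension of a $k$-algebra derived equivalent to $\Ga$. Recall that $R$ is \emph{standard graded} if all $w_l$ equal $1$.

\begin{thmx}[=Theorem~\ref{thm:mu}]\label{thm:B}
Under Assumption~\ref{ass}, suppose that $a>0$.
\begin{itemize}
\item[a)] We have $2a/d\leq\mu\leq\id\Ga<e+\frac32\mu$.
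\item[b)] If $R$ is standard graded, then $\mu\leq2$ if and only if $\id\Ga\leq2$ if and only if $R$ is a hypersurface or $a\leq2$.
\item[c)] Let $R$ be a standard graded complete intersection with $a\geq e$. Write $a-e=qd+r$ with $0\leq r<d$. If $r\neq d-1$, then $\mu=\id\Ga=e+2q$. Otherwise $e+2q\leq\mu\leq\id\Ga=e+2q+1$.
\end{itemize}
\end{thmx}

The hypersurface case of part~c) is contained in Theorem~2.1 of \cite{BIY}. We do not determine $\mu$ in general, not even in the last case of part~c). It can be smaller than $\id\Ga$, as for the singularity $E_7$, where $\mu=1$ by Theorem~2.2 of \cite{BIY}.

At the end of Section~4.2 of \cite{IL}, the authors expect that the global dimension of $\Ga$ is unbounded on numerical semigroups with any fixed number $e>2$ of generators. We prove more.

\begin{corx}[=Corollary~\ref{cor:semigroup}]\label{cor:C}
Fix $e\geq3$. As $S$ runs through the symmetric numerical semigroups with $e$ minimal generators, the global dimension of the algebra $\Ga_S$ associated with $k[S]$ takes precisely the values $2,3,4,\ldots$. Each value is attained by an $S$ for which no algebra derived equivalent to $\Ga_S$ has smaller global dimension.
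\end{corx}

The article is organized as follows. Section~\ref{sec:prelim} recalls the object $V$ and acyclic closures. Section~\ref{sec:results} contains the precise statements, their corollaries and examples. The theorems are proved in Section~\ref{sec:proofs}.

\begin{notation}
We write $D$ for the (graded) $k$-dual, $\ten$ for $\ten_k$, and $\fm$ for $R_{>0}$. The degree shift is given by $M(1)_j=M_{j+1}$. The enveloping algebra of an algebra $A$ is $A\en$. Modules over non-commutative algebras are left modules unless stated otherwise, and paths are composed from right to left.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{The standard silting object}

Let $\ct=\sCM R$ be the stable category of graded maximal Cohen--Macaulay modules which are locally free at the non-maximal primes, and $\Si$ its suspension. Let $K$ be the graded total quotient ring of $R$. Local duality gives an isomorphism of graded modules
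\begin{equation}\label{eq:dual}
K/R\simeq(DR)(-a).
\end{equation}
In particular, $K_j=R_j$ for $j>a$. We have $K=\prod_\fp K^\fp$, where $\fp$ runs through the minimal primes of $R$, and every homogeneous element of $K^\fp$ is nilpotent or invertible. The graded simple $K$-modules are the shifts of the graded fields $\kappa_\fp=K^\fp/\fp K^\fp$.

Fix $p>0$ with $K(p)\simeq K$, and put $V^i=R(i)_{\geq0}$ and $V=\bigoplus_{i=1}^{a+p}V^i$. We have $V^i=K(i)_{\geq0}\simeq V^{i+p}$ for $i>a$, and $V^i$ is free for $i\leq0$. So every $V^i$ lies in the additive closure of $V$ in $\ct$.

\begin{theorem}[Theorems~1.3, 1.4, 1.6 and Proposition~4.6 of \cite{BIY}]\label{thm:BIY}\mbox{}
\begin{itemize}
\item[a)] The category $\ct$ has the Serre functor $(a)$ and the silting object $V$.
\item[b)] If $a\geq0$, then $V$ is tilting and $\Ga$ is the algebra of square matrices of size $a+p$ whose $(j,i)$-entry lies in $R_{j-i}$ for $j\leq a$ and in $K_{j-i}$ for $j>a$. It is Iwanaga--Gorenstein, and has finite global dimension if and only if $R$ is reduced. The algebra $\La=(K_{j-i})_{a<i,j\leq a+p}$ is self-injective.
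\item[c)] If $R$ is reduced, then $a\geq0$ (Corollary~1.5 of \cite{BIY}).
\end{itemize}
\end{theorem}

Thus $\ct\simeq\per\Ga$. Since $V$ is silting, $\Hom_\ct(V,\Si^nX)$ vanishes for $n\gg0$ for each $X$. By Serre duality, $\Ga$ is therefore proper. By Proposition~3.1 and Corollary~3.2 of \cite{IL}, it is a Gorenstein dg algebra and $D\Ga$ corresponds to $V(a)$. We put
\begin{equation}\label{eq:id}
\id\Ga=\sup\{n\mid\Hom_{\mathcal D(\Ga)}(D\Ga,\Si^n\Ga)\neq0\}=\sup\{n\mid\Hom_\ct(V,\Si^nV(-a))\neq0\}.
\end{equation}
For an Iwanaga--Gorenstein algebra this is the usual self-injective dimension. The same remarks apply to any tilting object of $\ct$ and its endomorphism algebra.

\subsection{Acyclic closures}

By the theorem of Gulliksen and Schoeller, see Section~6.3 of \cite{Av}, the minimal graded free resolution $F$ of $k$ is a dg algebra, the \emph{acyclic closure}. It is obtained from $R$ by adjoining exterior variables in odd homological degrees and divided power variables in even ones. The monomials in these variables form an $R$-basis. We say that a monomial $u$ has bidegree $(n,j)$ if it has homological degree $n$ and internal degree $\deg u=j$. By minimality we then have $j\geq n\min_lw_l$.

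The variables of homological degree $1$ are $\xi_1,\ldots,\xi_e$, with $\partial\xi_l=x_l$. Those of homological degree $2$ correspond to minimal generators of $I$. Every variable of homological degree at least $2$ has internal degree at least $d$.

For each minimal prime $\fp$, choose a variable $z_\fp\in\{x_1,\ldots,x_e\}$ outside $\fp$ of least possible degree $w_\fp$, and let $\xi_\fp$ be the corresponding $\xi_l$. Then $R_j\subseteq\fp$ for $0<j<w_\fp$, and $w=\max_\fp w_\fp$. Let $c^\fp_{n,j}$ be the number of monomials of bidegree $(n,j)$ which do not involve $\xi_\fp$. We fix a minimal prime $\fq$ with $w_\fq=w$. Then $c_{n,j}=c^\fq_{n,j}\geq0$.

\section{Our results for Gorenstein singularities}\label{sec:results}

\subsection{The structure theorem for non-negative $a$-invariants}

Suppose that $a\geq0$. For a minimal prime $\fp$, let $u_\fp$ be a homogeneous unit of $K^\fp$ of least positive degree $p_\fp$. The algebra $B^\fp=K^\fp/(u_\fp-1)$ is $\Z/p_\fp\Z$-graded, and the maps $K^\fp_j\to B^\fp_j$ are bijective. As $R_j=K_j$ for $j>a$, the map $k[x_1,\ldots,x_e]\to B^\fp$ is surjective. Denote its kernel by $I^\fp$.

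\begin{definition}\label{def:quiver}
The quiver $Q$ has the vertices $i$ for $1\leq i\leq a$ and $(\fp,i)$ for $i\in\Z/p_\fp\Z$. Its arrows are
\begin{align*}
x_l&\colon i\to i+w_l&&(1\leq i\leq a-w_l),\\
x_l&\colon(\fp,i)\to(\fp,i+w_l)&&(i\in\Z/p_\fp\Z),\\
\alpha_{\fp,i}&\colon i\to(\fp,i)&&(i\geq1,\ a-w_\fp<i\leq a).
\end{align*}
The ideal $J$ of $kQ$ is generated by the following elements, wherever they are defined:
\begin{itemize}
\item[(1)] the commutators $x_lx_m-x_mx_l$;
\item[(2)] homogeneous generators of $I$, starting at the vertices $i$, and homogeneous generators of $I^\fp$, starting at the vertices $(\fp,i)$;
\item[(3)] $z_\fp^r\,\alpha_{\fp,i+w_l}\,x_l-x_l\,\alpha_{\fp,i+rw_\fp}\,z_\fp^r$, where $i\geq1$, $a-w_\fp<i+w_l\leq a$ and $r=\lfloor(a-i)/w_\fp\rfloor$.
\end{itemize}
\end{definition}

This is a finite list of relations. We do not require it to be minimal or $J$ to be admissible.

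\begin{theorem}\label{thm:pos}
Suppose that $a\geq0$.
\begin{itemize}
\item[a)] If $a=0$, then $\Ga$ is self-injective. If $a>0$, then
\[
\id\Ga=1+\max\{n\mid c_{n,j}\neq0\text{ for some }j<a\}.
\]
The global dimension of $\Ga$ equals $\id\Ga$ if $R$ is reduced and is infinite otherwise.
\item[b)] The algebra $\Ga$ is Morita equivalent to $kQ/J$. Hence $\ct\simeq\per kQ/J$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:two}
Suppose that $a\geq0$, and number the variables so that $w_1=w$.
\begin{itemize}
\item[a)] We have $\id\Ga\leq\lceil a/\min_lw_l\rceil$.
\item[b)] We have $\id\Ga\leq2$ if and only if $d\geq a$ and $w_l+w_m\geq a$ for all $2\leq l<m\leq e$.
\end{itemize}
\end{corollary}

\begin{proof}
Part~a) holds because $c_{n,j}\neq0$ implies $j\geq n\min_lw_l$. The number $c_{n,j}$ counts the monomials of bidegree $(n,j)$ without $\xi_1$. For $n\geq2$, such a monomial contains a product $\xi_l\xi_m$ with $2\leq l<m$ or has internal degree at least $d$. Conversely, $c_{2,d}$ and these $c_{2,w_l+w_m}$ are non-zero. This gives b).
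\end{proof}

\begin{example}
Let $R=k[x,y]/(f)$ with $\deg x=m\leq n=\deg y$ and $a>0$. Then $d=a+m+n$, and $w$ is $n$ or $m$ according as $x$ divides $f$ or not. We obtain $\id\Ga=2$ if $a>m+n-w$ and $\id\Ga=1$ otherwise.
\end{example}

\begin{example}
The algebra of the semigroup $\langle15,21,35\rangle$ is a complete intersection with two relations of degree $105$. We have $a=139$, $w=15$ and
\[
\sum c_{n,j}s^nt^j=(1+st^{21})(1+st^{35})(1-s^2t^{105})^{-2}.
\]
The highest power of $s$ with $j<139$ occurs in the term $2s^3t^{126}$. So the global dimension is $4$, as found in Section~4.2 of \cite{IL}.
\end{example}

\subsection{The structure theorem for negative $a$-invariants}

\begin{theorem}\label{thm:neg}
If $a<0$, then $\Ga$ is a proper Gorenstein dg algebra with
\[
\id\Ga=-\min\{n\mid c_{n,j}\neq0\text{ for some }j>-2a-w\}.
\]
\end{theorem}

For $a=0$ the right hand side is $0$, since $c_{0,0}=1$.

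\begin{example}
For $R=k[x,y]/(y^2)$ with $\deg x=m\geq2$ and $\deg y=1$, we have $a=1-m$, $w=m$ and $\sum c_{n,j}s^nt^j=(1-st)^{-1}$. Hence $\id\Ga=1-m$. This agrees with Section~2.4 of \cite{BIY}, where $\ct$ is identified with $\per k[v]/(v^2)$ for $v$ of degree $1-m$.
\end{example}

\subsection{Other tilting objects}

\begin{theorem}\label{thm:mu}
Suppose that $a>0$.
\begin{itemize}
\item[a)] We have $2a/d\leq\mu\leq\id\Ga<e+\frac32\mu$.
\item[b)] If $R$ is standard graded, the conditions $\mu\leq2$, $\id\Ga\leq2$ and ``$e=2$ or $a\leq2$'' are equivalent.
\item[c)] Let $R$ be a standard graded complete intersection with $a-e=qd+r$, where $q\geq0$ and $0\leq r<d$. Then $\mu\geq e+2q$. Moreover, $\id\Ga$ equals $e+2q$ if $r\neq d-1$ and $e+2q+1$ if $r=d-1$.
\end{itemize}
\end{theorem}

\begin{example}
If $R$ is standard graded with $d=2$, for instance Koszul, then $\mu=\id\Ga=a$ by part~a) and Corollary~\ref{cor:two}. If $R$ is a complete intersection of $c$ forms of degree $d\geq2c+2$ in $c+1$ variables of degree one, then $\mu=\id\Ga=3c-1$ by part~c), whereas $2a/d<2c$.
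\end{example}

\subsection{Numerical semigroup algebras}

Let $S\subsetneq\N$ be a numerical semigroup and $a$ the largest integer outside $S$. It is \emph{symmetric} if $S$ contains exactly one of $j$ and $a-j$ for every $j\in\Z$, or equivalently if $S\cap[0,a]$ has $(a+1)/2$ elements. By \cite{Kunz}, this holds if and only if $k[S]$ is Gorenstein, and then $a$ is the $a$-invariant.

\begin{corollary}\label{cor:semigroup}
Let $e\geq3$.
\begin{itemize}
\item[a)] If $S$ is symmetric with $e$ minimal generators, then $\Ga_S$ has global dimension at least $2$.
\item[b)] Let $g\geq2$ and $m=(e-1)(g-1)+2$. Then $S=\langle m,m+1,\ldots,m+e-1\rangle$ is symmetric with $e$ minimal generators, and $\Ga_S$ has global dimension $g$. Every algebra derived equivalent to $\Ga_S$ has global dimension at least $g$.
\end{itemize}
\end{corollary}

\begin{proof}
a) Let $w_1<w_2<\cdots$ be the generators, so that $w=w_1$. By symmetry, $a+w_1-w_l\in S$ for $l\geq2$. Using $l=3$, we see that $a+w_1-w_2$ is positive, hence at least $w_1$. As $a\notin S$, we get $w_2<a$. Now use $c_{1,w_2}\neq0$ and Theorem~\ref{thm:pos}.

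b) The generators are minimal since $m+e-1<2m$. The semigroup is the union of the intervals $[lm,lm+l(e-1)]$ for $l\geq0$. Hence $a=gm-1$, and $S\cap[0,a]$ has $\sum_{l=0}^{g-1}(l(e-1)+1)=gm/2$ elements. So $S$ is symmetric. Corollary~\ref{cor:two} gives $\id\Ga_S\leq g$. The relation $x_1x_3-x_2^2$ shows that $d\leq2m+2$. Since $m>g$, part~a) of Theorem~\ref{thm:mu} gives $\mu\geq(gm-1)/(m+1)>g-1$.
\end{proof}

\section{Proof of our results}\label{sec:proofs}

\subsection{Resolutions of simple modules}

Suppose that $a>0$. Let $1_i$ be the diagonal idempotents of $\Ga$, and put $\epsilon=\sum_{i>a}1_i$ and $f=1-\epsilon$. Then $\Ga\epsilon=\La$ and $f\Ga=A$, where $A=(R_{j-i})_{1\leq i,j\leq a}$. The category of $\La$-modules is equivalent to that of graded $K$-modules, via $L\mapsto\widetilde L=\bigoplus_{j=a+1}^{a+p}L_j$. Under this equivalence $\epsilon\Ga1_i$ corresponds to $K(-i)$. So $\epsilon\Ga$ is a projective $\La$-module.

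The simple $\Ga$-modules are the one-dimensional modules $S_1,\ldots,S_a$ and the modules $\widetilde L$ for $L=\kappa_\fp(l)$. In \cite{IL}, the $S_i$ are resolved by a Koszul complex. We use $F$ instead. The resulting resolution is not minimal, and the next lemma measures what remains of its tail. Let $F^{\leq b}$ be the subcomplex of $F$ generated by the monomials of internal degree at most $b$.

\begin{lemma}\label{lem:trunc}
The rank of $H_n(\kappa_\fp\ten_RF^{\leq b})$ over $\kappa_\fp$ is $\sum_{b-w_\fp<j\leq b}c^\fp_{n,j}$.
\end{lemma}

\begin{proof}
Put $G=\kappa_\fp\ten_RF^{\leq b}$ and $\xi=\xi_\fp$, and let $u$ run through the monomials without $\xi$. A basis of $G$ consists of the $u$ with $\deg u\leq b$ and the $\xi u$ with $\deg u\leq b-w_\fp$. Let $G'$ be spanned by the $u$ and $\xi u$ with $\deg u\leq b-w_\fp$. It contains all monomials of degree at most $b-w_\fp$ and is stable under multiplication by $\xi$. Since $\partial(\xi u)=z_\fp u-\xi\partial u$, it is a subcomplex, and multiplication by $z_\fp^{-1}\xi$ contracts it.

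The quotient $G/G'$ has as a basis the $u$ with $b-w_\fp<\deg u\leq b$. The coefficients of its differential come from elements of $\fm$ of degree less than $w_\fp$. These lie in $\fp$, so the differential vanishes.
\end{proof}

\begin{proposition}\label{prop:pd}
For $1\leq i\leq a$, we have
\[
\pd S_i=1+N,\quad\text{where }N=\max\{n\mid c_{n,j}\neq0\text{ for some }j\leq a-i\}.
\]
\end{proposition}

\begin{proof}
Put $b=a-i$. Consider the exact functor
\[
\Phi M=\bigoplus_{j=1}^aM_j\oplus\bigoplus_{j=a+1}^{a+p}(K\ten_RM)_j
\]
from graded $R$-modules to $\Ga$-modules. We have $\Phi(R(-j))=\Ga1_j$ for $1\leq j\leq a+p$ and $\Phi(R(-j-p))\simeq\Phi(R(-j))$ for $j>a$. Moreover, $\Phi(k(-i))=S_i$. So $\Phi(F(-i))$ is a projective resolution of $S_i$. As $F$ is minimal, we get
\begin{equation}\label{eq:ext1}
\Ext^n_\Ga(S_i,S_{i+j})\simeq D\Tor^R_n(k,k)_j\qquad(1\leq i+j\leq a).
\end{equation}

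For a graded $K$-module $L$ and $j\geq1$, the space $\Hom_\Ga(\Phi(R(-j)),\widetilde L)$ is $L_j$ if $j>a$ and zero otherwise. Thus $\Ext^*_\Ga(S_i,\widetilde L)$ is the cohomology of $\Hom_R(F/F^{\leq b},L)_i$. The complex $\Hom_R(F,L)$ is acyclic, since $K\ten_RF$ is contractible. Hence
\[
\Ext^{n+1}_\Ga(S_i,\widetilde L)\simeq H^n\Hom_R(F^{\leq b},L)_i .
\]
By Lemma~\ref{lem:trunc}, it follows that
\begin{equation}\label{eq:ext2}
\Ext^{n+1}_\Ga(S_i,\widetilde{\kappa_\fp(l)})\neq0\text{ for some }l\iff c^\fp_{n,j}\neq0\text{ for some }b-w_\fp<j\leq b .
\end{equation}

We first prove $\pd S_i\leq N+1$. If (\ref{eq:ext1}) is non-zero, then $j\leq b$, and $c_{n,j}$ or $c_{n-1,j-w}$ is non-zero. So $n\leq N+1$. If (\ref{eq:ext2}) holds, there is a monomial without $\xi_\fp$ of bidegree $(n,j)$ with $j\leq b$. If it involves $\xi_\fq$, replace $\xi_\fq$ by $\xi_\fp$. This does not increase the internal degree, so $n\leq N$.

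For the reverse inequality, choose $j\leq b$ with $c_{N,j}\neq0$. If $j>b-w$, apply (\ref{eq:ext2}) to $\fq$. If $j\leq b-w$, then $\Tor^R_{N+1}(k,k)_{j+w}\neq0$ and we apply (\ref{eq:ext1}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pos}}

a) If $a=0$, then $\Ga=\La$ is self-injective. Let $a>0$ and $g=\pd S_1$. By Proposition~\ref{prop:pd}, $g$ is the number in the statement, and $\pd S_i\leq g$ for all $i$.

We now argue as in Section~5.2 of \cite{IL}. The submodule $\epsilon D\Ga=D\La$ of $D\Ga$ is projective over $\La$, hence over $\Ga$ because $\La=\Ga\epsilon$. The quotient is filtered by the $S_i$. So $\pd D\Ga\leq g$, that is, $\id\Ga\leq g$. On the other hand, $\pd S_1=g<\infty$ implies $\Ext^g_\Ga(S_1,\Ga)\neq0$. Hence $\id\Ga=g$. A finite global dimension always equals the self-injective dimension, so the last assertion follows from Theorem~\ref{thm:BIY}.

b) Decompose each $V^i$ with $i>a$ as $\bigoplus_\fp K^\fp(i)_{\geq0}$, and identify isomorphic summands using the units $u_\fp$. This shows that $\Ga$ is Morita equivalent to the matrix algebra $\Ga_0$ indexed by the vertices of $Q$ with the following entries: $R_{j-i}$ from $i$ to $j$, the space $B^\fp_{j-i}$ from $i$ or $(\fp,i)$ to $(\fp,j)$, and zero otherwise. Sending $x_l$ to $x_l$ and $\alpha_{\fp,i}$ to $1\in B^\fp_0$ defines a morphism $\varphi\colon kQ/J\to\Ga_0$. By (1) and (2), it is bijective on the entries from $i$ to $j$ and from $(\fp,i)$ to $(\fp,j)$.

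Fix $\fp$ and write $z=z_\fp$ and $\alpha_i=\alpha_{\fp,i}$. The element $z$ is invertible in $B^\fp$. So we can define $\alpha_i\in kQ/J$ for all $1\leq i\leq a$ by
\[
\alpha_i=z^{-r}\alpha_{i+rw_\fp}z^r,\qquad r=\lfloor(a-i)/w_\fp\rfloor .
\]
Then $\alpha_{i+w_\fp}z=z\alpha_i$ for $i\leq a-w_\fp$. We claim that $\alpha_{i+w_l}x_l=x_l\alpha_i$ for $1\leq i\leq a-w_l$. If $i+w_l>a-w_\fp$, this is (3). Otherwise, descending induction on $i$ gives
\[
z\alpha_{i+w_l}x_l=\alpha_{i+w_\fp+w_l}x_lz=x_l\alpha_{i+w_\fp}z=zx_l\alpha_i ,
\]
and we cancel $z$. By the claim, every path from $i$ to $(\fp,j)$ lies in $B^\fp_{j-i}\alpha_i$. Since $\varphi(\alpha_i)=1$, this space maps bijectively onto $B^\fp_{j-i}$. So $\varphi$ is an isomorphism. \qed

\subsection{Proof of Theorem~\ref{thm:neg}}

Suppose that $a<0$. Properness and Gorensteinness were noted in Section~\ref{sec:prelim}. A \emph{minimal complete resolution} of $M\in\ct$ is an acyclic complex $C$ of finitely generated graded free modules such that $\partial C\subseteq\fm C$ and the cokernel of $C_1\to C_0$ is isomorphic to $M$ in $\ct$. If $M\neq0$, the degrees of the generators of $C_m$ tend to $\pm\infty$ as $m\to\pm\infty$. We truncate $C$ by degrees, as in Orlov's construction \cite{Orlov}.

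\begin{lemma}\label{lem:neg}
Let $M\neq0$, and let $m$ be the least integer such that $C_m$ has a generator of degree at least $-a$. Then $-m$ is the largest $n$ with $\Hom_\ct(V,\Si^nM)\neq0$.
\end{lemma}

\begin{proof}
Let $C'\subseteq C$ be the subcomplex spanned by the generators of degree less than $-a$, and put $C''=C/C'$. Let $i\geq1$. A morphism $V^i\to R(-l)$ is multiplication by an element of $K_{-l-i}$ whose class in $K/R$ is killed by $R_{\geq i}$. By (\ref{eq:dual}), this class is a linear form on $R_{a+l+i}$. If $l<-a$, the condition is automatic. If $l\geq-a$, it forces the element into $R_{-l-i}=0$. Therefore $\Hom_R(V^i,C)_0=(K\ten_RC')_{-i}$. As $K\ten_RC$ is acyclic, we obtain
\[
\Hom_\ct(V^i,\Si^nM)=H_{-n-1}(\Hom_R(V^i,C)_0)\simeq H_{-n}(K\ten_RC'')_{-i}.
\]
Graded $K$-modules are $p$-periodic. So $\Hom_\ct(V,\Si^nM)$ is non-zero if and only if $H_{-n}(K\ten_RC'')$ is. The latter vanishes for $n>-m$.

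By Nakayama's lemma, $H_m(C'')$ is non-zero, and it lies in positive degrees. The map $C'\to K\ten_RC'$ is bijective in non-negative degrees because $R_j=K_j$ for $j>a$. Since $H_m(C'')\simeq H_{m-1}(C')$, and likewise after tensoring with $K$, we get $H_m(K\ten_RC'')\neq0$.
\end{proof}

By (\ref{eq:dual}), we have $R=K_{\geq0}$ and $K_0=k$. So $\fq$ is the only minimal prime, and $z=z_\fq$ is a unit of $K$ of degree $w$. The ring $\bar R=R/(z)$ is artinian Gorenstein of socle degree $a+w$, and is not a field. As $z$ is a non-zero-divisor outside $\fm^2$, the standard change of rings formula (Section~3.3 of \cite{Av}) gives $c_{n,j}=\dim_k\Tor^{\bar R}_n(k,k)_j$.

If $C$ is a minimal complete resolution of $V^i$, then $C/zC$ is one of $\bar V^i=V^i/zV^i$ over $\bar R$. Apply Lemma~\ref{lem:neg} to $M=V(-a)$. By (\ref{eq:id}), $-\id\Ga$ is the least $m$ such that the Tate homology $\widehat{\Tor}{}^{\bar R}_m(\bar V^i,k)$ is non-zero in some degree $\geq-2a$ for some $i\geq1$.

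Each $\bar V^i$ is concentrated in degrees $0,\ldots,w-1$, so it is filtered by the modules $k(-l)$ with $0\leq l<w$. On the other hand, the class of $z$ spans a direct summand $k(1-w)$ of $\bar V^1=(\fm/z\fm)(1)$. By the long exact sequences, $-\id\Ga$ is thus the least $m$ such that $\widehat{\Tor}{}^{\bar R}_m(k,k)_j\neq0$ for some $j>-2a-w$. For $m<0$, this Tate homology lies in degrees $j\leq-a-w<-2a-w$. For $m\geq0$, it equals $\Tor^{\bar R}_m(k,k)$. The theorem follows. \qed

\subsection{Two lower bounds}

From now on $a>0$. Let $\Ga'$ be the endomorphism algebra of a tilting object $T\in\ct$ with $\id\Ga'=\mu$. The first bound comes from the growth of the powers of the Serre functor, as in the theory of Serre dimension \cite{EL}.

\begin{proposition}\label{prop:serre}
If $F$ has a variable of bidegree $(n,j)$ with $n$ even, then $\mu\geq an/j$.
\end{proposition}

\begin{proof}
Identify $\ct$ with the bounded homotopy category of finitely generated projective right $\Ga'$-modules. By (\ref{eq:id}) for $T$, the object $T(-a)$ is isomorphic to a complex in cohomological degrees at most $\mu$. So the functor $(-a)$ raises the top degree of a complex by at most $\mu$. Hence there is a constant $c$ such that
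\[
\Hom_\ct(\fm,\Si^h\fm(-ma))=0\qquad\text{for all }m\geq0\text{ and }h>m\mu+c .
\]
For $h\geq2$, this space is $\Ext^h_R(k,k(-ma))_0\simeq D\Tor^R_h(k,k)_{ma}$. The $(la)$-th divided power of the variable shows that it is non-zero for $h=lan$ and $m=lj$. Thus $lan\leq lj\mu+c$ for all $l\geq1$.
\end{proof}

The second bound involves the Hochschild homology $HH_*(R)$ over $k$. Hochschild cohomology is a well-known obstruction to small global dimension, see \cite{BH}. We use a variant adapted to self-injective dimension and compute it from $R$.

\begin{proposition}\label{prop:HH}
If $n\geq2$ and $HH_n(R)_a\neq0$, then $\mu\geq n$.
\end{proposition}

\begin{proof}
\emph{Step 1: a derived invariant.} Put $E=\Ga\en$ and
\[
\HH(\Ga)=\RHom_E(\Ga,E)\lten_E\Ga ,
\]
and define $E'$ and $\HH(\Ga')$ in the same way. Since $E'\simeq\Hom_k(D\Ga',\Ga')$, we have $\RHom_{E'}(\Ga',E')\simeq\RHom_{\Ga'}(D\Ga',\Ga')$. So $H^h\HH(\Ga')=0$ for $h>\mu$.

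By Section~2 of \cite{Ric}, there is an invertible complex $Y$ of $E'$-$E$-bimodules with $Y\lten_E\Ga\simeq\Ga'$. Its inverse $Y^{-1}$ is perfect over $E$, whence
\[
\RHom_{E'}(\Ga',E')\simeq\RHom_E(\Ga,Y^{-1})\simeq\RHom_E(\Ga,E)\lten_EY^{-1}.
\]
Thus $\HH(\Ga')\simeq\HH(\Ga)$. It suffices to find $h\geq n$ with $H^h\HH(\Ga)\neq0$.

\emph{Step 2: we have $H^h\HH(\Ga)\simeq\Ext^h_E(A,\Ga)$ for $h\geq2$.} Consider the exact sequence $0\to\epsilon\Ga\to\Ga\to A\to0$ of bimodules. Since $\epsilon\Ga=\Ga\epsilon\lten_\La\epsilon\Ga$, adjunction gives
\[
\RHom_E(\epsilon\Ga,E)\simeq\RHom_{\La\en}(\La,\epsilon\Ga\ten\Ga\epsilon).
\]
This is concentrated in degree $0$, because $\epsilon\Ga\ten\Ga\epsilon$ is projective over the self-injective algebra $\La\en$. So $\RHom_E(\epsilon\Ga,E)\lten_E\Ga$ lies in non-positive degrees.

The bimodule $A$ is filtered by the $S_j\ten DS_i$. Here $S_j$ has finite projective dimension by Proposition~\ref{prop:pd}. So does the right module $DS_i$, since $A$ has finite global dimension and $A=f\Ga$ is a projective right $\Ga$-module. Hence $A$ is perfect over $E$, and $\RHom_E(A,E)\lten_E\Ga\simeq\RHom_E(A,\Ga)$. The claim follows from the long exact sequence.

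\emph{Step 3: we have $\Ext^h_E(A,\Ga)\simeq D\,HH_{h-1}(A,B)$, where $B$ is the $A$-bimodule $(R_{a+j-i})_{1\leq i,j\leq a}$.} Adjunction and $A=f\Ga$ give
\[
\RHom_E(A,\Ga)\simeq\RHom_{A\en}(A,\RHom_\Ga(A,\Ga f)).
\]
The sequence $0\to\epsilon\Ga f\to\Ga f\to A\to0$ of $\Ga$-$A$-bimodules is a projective resolution of $A$ over $\Ga$. So $\RHom_\Ga(A,\Ga f)$ is the complex of $A$-bimodules
\[
A\longrightarrow\Hom_\La(\epsilon\Ga f,\epsilon\Ga f)=(K_{j-i})_{1\leq i,j\leq a}
\]
in degrees $0$ and $1$. The map is the inclusion, and its cokernel is $DB$ by (\ref{eq:dual}). Finally, $\Ext^{h-1}_{A\en}(A,DB)\simeq D\,HH_{h-1}(A,B)$.

\emph{Step 4: comparison with $HH_*(R)$.} For an interval $U\subseteq\Z$, let $C(U)$ be the complex
\[
C_h(U)=\bigoplus_{i_0<\cdots<i_h\text{ in }U}R_{a+i_0-i_h}\ten R_{i_h-i_{h-1}}\ten\cdots\ten R_{i_1-i_0}
\]
with the Hochschild differential, each face of which deletes one index. Then $C([1,a])$ is the normalized Hochschild complex of $(A,B)$ relative to the diagonal subalgebra $k^a$. So it computes $HH_*(A,B)$.

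Suppose that $U$ has at least $a$ elements and $U'=U\cup\{m\}$ is a larger interval. The quotient $C(U')/C(U)$ is the sum over the tuples containing $m$. In a non-zero summand we have $i_h-i_0\leq a$, so the requirement that the other indices lie in $U$ only fixes their side of $m$. The face deleting $m$ vanishes in the quotient. Hence the quotient is, up to signs, the part of internal degree $a$ of the normalized bar resolution of $k$ over $R$. It is acyclic since $a>0$. It follows that $C([1,a])\to C(\Z)$ is a quasi-isomorphism.

The translation $\rho$ of $\Z$ acts freely on $C(\Z)$, and the coinvariants form the normalized Hochschild complex $(R\ten\fm^{\ten*})_a$. We obtain an exact sequence of complexes
\[
0\to C(\Z)\xrightarrow{1-\rho}C(\Z)\to(R\ten\fm^{\ten*})_a\to0 .
\]
So $HH_n(R)_a\neq0$ implies that $HH_n(A,B)$ or $HH_{n-1}(A,B)$ is non-zero. By Steps~2 and~3, $H^{n+1}\HH(\Ga)$ or $H^n\HH(\Ga)$ is non-zero.
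\end{proof}

\subsection{Proof of Theorem~\ref{thm:mu}}

a) Proposition~\ref{prop:serre}, applied to a variable of bidegree $(2,d)$, gives $\mu\geq2a/d>0$. Clearly $\mu\leq\id\Ga$.

For the last inequality, let $k[Y]$ be the closed fibre of the minimal model of $R$ over $k[x_1,\ldots,x_e]$. It is a free strictly graded-commutative dg algebra. We use two facts from Chapter~7 of \cite{Av}; see \cite{Ber} for the graded form of the first.
\begin{itemize}
\item For $n\geq2$, the variables of $F$ of bidegree $(n,j)$ are in bijection with those of $Y$ of bidegree $(n-1,j)$.
\item For $h\geq1$, every class of positive degree in the homology of $k[Y]/(Y_{<h})$ is nilpotent.
\end{itemize}

We claim that $n/j\leq3\mu/(2a)$ for each variable of $F$ of bidegree $(n,j)$ with $n\geq2$. For even $n$, this follows from Proposition~\ref{prop:serre}. For odd $n$, take $y\in Y$ of bidegree $(n-1,j)$. It is a polynomial variable and a cycle in $k[Y]/(Y_{<n-1})$, so some power of $y$ is a boundary there. By the Leibniz rule, a power $y^m$ with $m\geq1$ then occurs in $\partial y'$ for some variable $y'$. This $y'$ corresponds to a variable of $F$ of bidegree $(m(n-1)+2,mj)$. Proposition~\ref{prop:serre} gives $(n-1)/j<\mu/a$, and the claim follows from $n\leq\frac32(n-1)$.

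By the claim, a monomial without $\xi_\fq$ of bidegree $(n,j)$ with $j<a$ satisfies $n<e-1+\frac32\mu$. Now apply Theorem~\ref{thm:pos}.

b) If $e=2$ or $a\leq2$, then $\mu\leq\id\Ga\leq2$ by Corollary~\ref{cor:two}. Suppose that $e\geq3$ and $a\geq3$. If $d<a$, then $\mu>2$ by part~a). If $d\geq a$, then $R$ agrees with $k[x_1,\ldots,x_e]$ in degrees less than $a$. So their normalized Hochschild complexes agree in internal degree $a$ and homological degrees at least $2$. Hence $HH_3(R)_a$ is the space of polynomial $3$-forms of degree $a$, which is non-zero. Proposition~\ref{prop:HH} gives $\mu\geq3$.

c) Let $I=(f_1,\ldots,f_{e-1})$. The variables of $F$ are the $\xi_l$ and variables $\theta_i$ of bidegree $(2,\deg f_i)$. Theorem~\ref{thm:pos} gives
\[
\id\Ga=\max\{h+2l\mid1\leq h\leq e,\ l\geq0,\ h+ld\leq a\}.
\]
For $l\leq q$, the maximum is $e+2q$. For $l>q$, we have $h+2l\leq a-l(d-2)\leq e+2q+r-d+2$. This exceeds $e+2q$ only if $r=d-1$, and then $(h,l)=(e-1,q+1)$ gives $e+2q+1$. This proves the formula for $\id\Ga$.

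It remains to show that $\mu\geq e+2q$. By \cite{Wol} in characteristic zero and Section~7 of \cite{BR} in general, $HH_*(R)$ is the homology of $R\ten\bigwedge\ten\,\Theta$. Here $\bigwedge$ is the exterior algebra on the $\xi_l$ and $\Theta$ the divided power algebra on the $\theta_i$, and the differential is given by $\xi_l\mapsto0$ and $\theta_i\mapsto\sum_l(\partial f_i/\partial x_l)\xi_l$. Thus the cokernel of
\[
\delta\colon(R\ten\textstyle\bigwedge^{e-1}\ten\,\Theta^{q+1})_a\longrightarrow(R\ten\bigwedge^e\ten\,\Theta^q)_a
\]
is a direct summand of $HH_{e+2q}(R)_a$. By Proposition~\ref{prop:HH}, we are done whenever $\delta$ is not surjective. Its target is non-zero, as $R_r\neq0$. Its source vanishes unless $(q+1)d+e-1\leq a$, that is, unless $r=d-1$.

Suppose that $r=d-1$. If $d=2$, part~a) gives $\mu\geq a>e+2q$. If $q=0$, then $d+e-1=a\geq(e-1)d-e$, so $(e-1)(d-2)\leq d+1$. Therefore
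\[
2a/d-(e-1)=2-(e-1)(d-2)/d>0,
\]
and part~a) gives $\mu\geq e$.

Finally, let $d\geq3$ and $q\geq1$. Let $c\leq e-1$ be the number of $f_i$ of degree $d$, and put $\gamma_q=\binom{q+c-1}{q}$. Then $\gamma_{q+1}/\gamma_q=(q+c)/(q+1)\leq e/2$. So the source of $\delta$ has dimension $e\gamma_{q+1}\leq\gamma_qe^2/2$. The target has dimension at least $\gamma_q\dim_kR_{d-1}\geq\gamma_qe(e+1)/2$. Hence $\delta$ is not surjective. \qed

\end{document}
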